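\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\post}{\overline{\nu}}
\newcommand{\cqfd}{\qquad$\Box$}

\begin{document}
\title{\bf An elementary proof of non-asymptotic\\ bounds for Bayes procedures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Birg\'e's non-asymptotic concentration theorem for
posterior distributions built from $n$ i.i.d.\ observations. Earlier arguments rest on a result
about the separation of Hellinger balls. We replace it by two lines of algebra on one explicit
bounded function. The theorem then follows from Bayes' formula and the Cauchy--Schwarz
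inequality, with the same assumptions and a better exponent.

We also derive the two applications of the theorem: concentration at rate $1/\sqrt{n}$ in
parametric models, and risk bounds for Bayes estimators in general, possibly misspecified, models.
\end{abstract}

\section{Introduction}
The aim of this note is to give elementary proofs of the three theorems of Birg\'e (2015), which
continue work of Le Cam (1973, 1982). His Theorem~1 is a concentration inequality for the
posterior under a local entropy condition and a prior mass condition. His Theorems~2 and~3 are
its statistical consequences. We recover all three, under the same numbers.

The hard step in results of this kind is to separate two Hellinger balls with $n$ observations.
Birg\'e quotes for this a bound on the affinity between mixtures of product measures (Le Cam,
1986, p.~477). He then partitions the model and controls a ratio of integrated likelihoods on
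each cell. Ghosal, Ghosh and van der Vaart (2000) and Kleijn (2021) use tests between convex
sets, whose existence comes from the minimax theorem and the same affinity bound. Walker (2004)
and Walker, Lijoi and Pr\"unster (2007) avoid tests by following the predictive densities of the
cells from one observation to the next, with a martingale argument. Finally, explicit tests can
be built by trigonometry on the Hellinger arc that joins the centers of the balls: see Birg\'e
(1984, 2013) or Ghosal and van der Vaart (2017, Appendix~D).

Our proof needs no minimax theorem, affinity between mixtures, convexity of balls, martingale
or trigonometry, and it does not cut the model into cells. We write down a single statistic $U$
and bound the expectations of $U$ and $1/U$. Both bounds come from $(y-a)^2\ge0$ and
independence. The whole proof of Theorem~\ref{T1} is contained in Sections~\ref{S-ratio}
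and~\ref{S-main}.

Several ideas are borrowed. Up to a constant factor, the function $\psi_u$ of
Section~\ref{S-ratio} is a ratio of the type used in Birg\'e's explicit tests. Our observation is
that its analysis becomes immediate if one takes unnormalized points of the chord in place of
points of the arc. Completing a square in this context goes back at least to Baraud (2011), and
$1/\psi_u$ is an affine transform of a function used for $\rho$-estimation by Baraud and Birg\'e
(2018). The dyadic shells and the local mixture $Q$ are those of Le Cam and Birg\'e. Inequality
(\ref{E-bayes}) is the classical use of Bayes' formula, as in Kleijn (2021, Section~2), and
taking square roots of posterior masses is Walker's device. For Theorem~\ref{T3} we change
measure by the information inequality, as do Zhang (2006) and Kruijer and van der Vaart (2013).

The framework is as follows. We observe $\X=(X_1,\ldots,X_n)$, i.i.d.\ with distribution $P$ on
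a measurable space $\mathscr X$. The model consists of distinct probabilities $P_t=f_t\cdot\mu$,
$t\in S$, where $\mu$ is $\sigma$-finite. It carries the Hellinger distance,
\[
h^2(t,u)=h^2(P_t,P_u)=\frac12\int\left(\sqrt{f_t}-\sqrt{f_u}\right)^2d\mu
=1-\int\sqrt{f_tf_u}\,d\mu\le1,
\]
and a Borel prior $\nu$. The map $(t,x)\mapsto f_t(x)$ is jointly measurable. With
$f_t(\x)=\prod_{i=1}^nf_t(x_i)$, the posterior is
\[
\post(F|\x)=\frac{\int_Ff_t(\x)\,d\nu(t)}{\int_Sf_t(\x)\,d\nu(t)}.
\]
Where the denominator is $0$ or $+\infty$, any measurable choice of $\post(\cdot|\x)$ will do.

\paragraph{Some notations}
We write $\E$ and $\E_t$ for expectations under $P^{\otimes n}$ and $P_t^{\otimes n}$, and
$\mathcal B(t,r)$ for the closed ball of $S$ with center $t$ and radius $r$. A set is
$x$-separated if its distinct points are more than $x$ apart. A point $s\in S$ is fixed
throughout, and
\[
\B(j)=\mathcal B(s,2^{-j}),\qquad F_j=\B(j-1)\setminus\B(j),\qquad n_j=4^{-(j+3)}n.
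\]
Note that $\B(0)=S$.

\section{A toy example}
The mechanism is easiest to see when $S$ is finite, the densities are positive, $P=P_s$ and
$\nu(\{s\})>0$. Let $F$ be a nonempty set of points at distance at least $r$ from $s$, and put
\[
U=\sum_{u\in F}\,\prod_{i=1}^n\sqrt{f_u/f_s}\,(X_i).
\]
By independence, $\E_s[U]\le|F|e^{-nr^2}$. For $t\in F$, keeping only the term $u=t$ gives
$\E_t[1/U]\le e^{-nr^2}$. Bayes' formula shows that
$\nu(\{s\})f_s(\x)\,\post(F|\x)\le\sum_{t\in F}\nu(\{t\})f_t(\x)$, hence
$\E_s[\post(F|\X)/U]\le e^{-nr^2}/\nu(\{s\})$. By the Cauchy--Schwarz inequality,
\[
\E_s\left[\sqrt{\post(F|\X)}\right]\le\sqrt{\E_s[U]\;\E_s[\post(F|\X)/U]}
\le\sqrt{|F|/\nu(\{s\})}\;e^{-nr^2}.
\]
The general proof is the same computation. The sum runs over a net, and $\sqrt{f_u/f_s}$ is
replaced by a function whose expectation bounds persist on balls around $s$ and $u$.

\section{Concentration of the posterior distribution}
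\subsection{The assumptions}
We work under the two conditions of Birg\'e (2015).

\begin{assumption}\label{A1}
For some nonincreasing $D:(0,1/4]\to[1,+\infty)$ and every $x\in(0,1/4]$, an $x$-separated
subset of a closed ball of $S$ of radius $4x$ has at most $\exp[D(x)]$ points.
\end{assumption}

\begin{assumption}\label{A2}
For some $\gamma\in[1,4]$ and some nondecreasing $\beta:\mathbb N\to[1,+\infty)$,
\[
\nu(\B(j-k))\le\exp\left[\gamma^k\beta(j)\right]\nu(\B(j))\qquad\mbox{whenever }3\le k\le j.
\]
\end{assumption}

Taking $k=j$ shows that $\nu(\B(j))>0$. Given an integer $J_1\ge3$, we may therefore define a
probability $Q$ on $\mathscr X^n$, with expectation $\E_Q$, by
\begin{equation}\label{E-Q}
Q=\frac1{\nu(V)}\int_VP_t^{\otimes n}\,d\nu(t),\qquad V=\B(J_1).
\end{equation}

\subsection{The main result}
\begin{theorem}\label{T1}
Under Assumptions~\ref{A1} and~\ref{A2}, let the integers $J_1$ and $J$ satisfy
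\begin{equation}\label{E-req}
1\le J\le J_1-2\qquad\mbox{and}\qquad
n_J\ge\left[\gamma^{J_1-J+1}\beta(J_1)/3\right]\vee D\left(2^{-J-1}\right).
\end{equation}
The pair $(J_1,J)=(3,1)$ does so if $n\ge4^4\left([\gamma^3\beta(3)/3]\vee D(1/4)\right)$. Then
\begin{equation}\label{E-main}
\E_Q\left[\sqrt Z\right]\le1.05\,e^{-n_J},\qquad\mbox{where}\quad
Z=\sum_{j=1}^Je^{2n_j}\,\post(F_j|\X).
\end{equation}
In particular, the set $\Gamma_J=\{Z>1\}\subset\mathscr X^n$ satisfies
$Q(\Gamma_J)\le1.05\,e^{-n_J}$ and, for $\X\notin\Gamma_J$,
\begin{equation}\label{E-conc}
\post(\B(j)|\X)\ge1-e^{-2n_j}\qquad\mbox{for all }0\le j\le J.
\end{equation}
\end{theorem}

Birg\'e's Theorem~1 is the last assertion with the weaker bound $1-1.05\,e^{-n_j}$ in
(\ref{E-conc}). The proof is given in Section~\ref{S-proofs}.

\section{The case of an almost true model}
\begin{theorem}\label{T2}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold with $\gamma<4$ and that
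$\overline\beta=\sup_{j\ge3}\beta(j)$ and $\overline D=\sup_xD(x)$ are finite. Suppose also that
$h(P,P_s)=\kappa/\sqrt{2n}$ with $0\le\kappa<1/2$. Given $c\in(0,1/2]$, let $k_0$ be the least
positive integer such that
\begin{equation}\label{E-k0}
4^{k_0-4}c^2\ge\left(\gamma^{k_0+2}\,\overline\beta/3\right)\vee\overline D\vee\log(8/c).
\end{equation}
With $P^{\otimes n}$-probability at least $1-\kappa-c$,
\[
\post\left(\left.\mathcal B\left(s,2^kc/\sqrt n\right)\right|\X\right)\ge
1-\exp\left[-2\cdot4^{k-4}c^2\right]\qquad\mbox{for all integers }k\ge k_0.
\]
\end{theorem}
{\em Proof:} Define the integer $\ell$ by $c/2<2^{-\ell}\sqrt n\le c$. The ball in the statement
contains $\mathcal B(s,2^{k-\ell})$, which is $S$ if $k\ge\ell$. We may thus assume that
$k_0<\ell$ and consider only $k_0\le k<\ell$. For such $k$ we have $n_{\ell-k}>4^{k-4}c^2$.
By (\ref{E-k0}), condition (\ref{E-req}) therefore holds with $J_1=\ell+1$ and $J=\ell-k_0$, and
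$Q(\Gamma_J)\le1.05\,c/8$. Outside $\Gamma_J$, the required bounds follow from (\ref{E-conc})
with $j=\ell-k$.

It remains to bound $P^{\otimes n}(\Gamma_J)$. Recall that the total variation distance is at
most $\sqrt2\,h$ and that
$h^2(P^{\otimes n},P_t^{\otimes n})=1-[1-h^2(P,P_t)]^n\le nh^2(P,P_t)$. For $t\in V$ we have
$h(s,t)\le c/(2\sqrt n)$, so that
\[
P^{\otimes n}(\Gamma_J)\le P_t^{\otimes n}(\Gamma_J)+\sqrt{2n}\,h(P,P_t)
\le P_t^{\otimes n}(\Gamma_J)+\kappa+c/\sqrt2.
\]
Averaging over $V$ gives
$P^{\otimes n}(\Gamma_J)\le1.05\,c/8+\kappa+c/\sqrt2<\kappa+c$.\cqfd

\paragraph{Interpretation}
Since $k_0$ does not depend on $n$, this is concentration at rate $1/\sqrt n$. Compared with
Birg\'e's Theorem~2, the exponent is doubled and no lower bound on $n$ is required.

\section{Convergence of Bayes estimators}
\subsection{The loss functions}
Let $w:[0,1]\to[0,+\infty)$ be measurable and not identically zero. We assume that $w(0)=0$
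and that, for some positive $\delta$, $a'$ and $B'$,
\begin{equation}\label{E-loss}
x^\delta w(z)\le w(xz)\le a'e^{B'x^2}w(z)\qquad\mbox{for }0<z\le1/2,\quad2\le x\le1/z.
\end{equation}
These inequalities force $w>0$ on $(0,1]$. We set
\[
\Delta=4\left([(5/4)(1+a'/2)]^{1/\delta}+1\right)>8.
\]
A Bayes estimator $\widetilde s=\widetilde s(\X)$ is a measurable minimizer over $S$ of
$u\mapsto\int w(h(u,t))\,d\post(t|\X)$. The Kullback--Leibler divergence $K(R,T)$ equals
$\int\log(dR/dT)\,dR$ if $R\ll T$ and $+\infty$ otherwise.

\subsection{The risk bound}
\begin{theorem}\label{T3}
Under Assumptions~\ref{A1} and~\ref{A2}, let the integer $J_1\ge3$ and the number $\kappa>1$
satisfy
\begin{equation}\label{E-J1}
4^{-J_1-1}n\ge\left[\gamma^3\beta(J_1)/3\right]\vee D\left(2^{1-J_1}\right)\vee\kappa.
\end{equation}
Assume that $K_n=\nu(V)^{-1}\int_VK(P,P_t)\,d\nu(t)$ is finite, where $V=\B(J_1)$. If $w$
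satisfies (\ref{E-loss}) with $B'\le(\kappa-1)/4$, every Bayes estimator satisfies
\[
\E\left[h^2(\widetilde s,s)\right]\le256\,\Delta^2\left(4^{-J_1}+K_n\right).
\]
\end{theorem}
This is Birg\'e's Theorem~3, with an explicit value for its universal constant.

\subsection{A preliminary result}
The following deterministic fact is proved in Section~\ref{S-prop}. As in Birg\'e's
Proposition~3, the proof compares the loss of the minimizer with that of $s$.

\begin{proposition}\label{P1}
Let $\pi$ be a probability on $S$, $\theta>0$ and $M=\int e^{\theta h^2(s,t)}d\pi(t)$. Any
minimizer $\widetilde u$ of $u\mapsto\int w(h(u,t))\,d\pi(t)$ satisfies
\[
h(\widetilde u,s)\le\Delta r,\qquad\mbox{where}\quad r=\sqrt{[4B'+\log(5M)]/\theta}.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{T3}}
Put $J=J_1-2$. By (\ref{E-J1}), condition (\ref{E-req}) holds and
$n_J=4^{-J_1-1}n\ge4B'+1$. Define $M$ and $r$ as in Proposition~\ref{P1}, with
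$\pi=\post(\cdot|\X)$ and $\theta=n/128$. The quantity $\theta h^2(s,t)$ is at most $n_J/2$ on
$\B(J)$ and at most $2n_j$ on $F_j$. Hence $M\le e^{n_J/2}+Z$ and, by (\ref{E-main}) and
$n_J\ge1$,
\[
\E_Q\left[\sqrt M\right]\le e^{n_J/4}+1\le e^{n_J}.
\]
If $K(P,P_t)<+\infty$ and $L=dP^{\otimes n}/dP_t^{\otimes n}$, Jensen's inequality gives
\[
\E\left[\log\sqrt M\right]-nK(P,P_t)=\E\left[\log\left(\sqrt M/L\right)\right]
\le\log\E_t\left[\sqrt M\right].
\]
Averaging over $t\in V$ and using the concavity of the logarithm once more, we get
\begin{equation}\label{E-logM}
\E[\log M]\le2nK_n+2\log\E_Q\left[\sqrt M\right]\le2nK_n+2n_J.
\end{equation}
Since $4B'+\log5\le2n_J$, it follows that
\[
\E\left[r^2\right]\le(128/n)(4n_J+2nK_n)\le256\left(4^{-J_1}+K_n\right),
\]
and Proposition~\ref{P1} completes the proof.\cqfd

\medskip
As $\theta\int h^2(s,t)\,d\post(t|\X)\le\log M$, inequality (\ref{E-logM}) also controls the
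posterior itself under the true distribution:
$\E\left[\int h^2(s,t)\,d\post(t|\X)\right]\le256\left(4^{-J_1}+K_n\right)$.

\section{Proofs}\label{S-proofs}
\subsection{A bounded substitute for the likelihood ratio}\label{S-ratio}
For $u\in S$, define
\[
\psi_u=\frac{2\left(\sqrt{f_s}+\sqrt{f_u}\right)}{3\sqrt{f_s}+\sqrt{f_u}}\in[2/3,2].
\]
At points where $f_s=f_u=0$, this ratio and those in the next proof are set equal to $1$.

\begin{lemma}\label{L1}
Let $t,u\in S$.
\begin{itemize}
\item[(i)] If $h(s,t)\le h(s,u)/4$, then $\int\psi_u\,dP_t\le1-h^2(s,u)/8$.
\item[(ii)] If $h(u,t)\le h(s,u)/2$, then $\int\psi_u^{-1}\,dP_t\le1$.
\end{itemize}
\end{lemma}
{\em Proof:} Write $p=\sqrt{f_s}$, $q=\sqrt{f_u}$, $y=\sqrt{f_t}$, $a=(3p+q)/4$ and $b=(p+q)/2$.
Then $\psi_u=b/a$, so that $\psi_u=2-p/a$ and $2\psi_u^{-1}=3-q/b$. The inequalities
$y^2\ge2ay-a^2$ and $y^2\ge2by-b^2$ give, with all integrals taken with respect to $\mu$,
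\begin{align*}
\int y^2\psi_u&\le2-2\int py+\int pa=1+2h^2(s,t)-h^2(s,u)/4,\\
2\int y^2\psi_u^{-1}&\le3-2\int qy+\int qb=2+2h^2(u,t)-h^2(s,u)/2.
\end{align*}
The first line implies (i) and the second implies (ii).\cqfd

\subsection{Proof of Theorem~\ref{T1}}\label{S-main}
For $1\le j\le J$, let $N_j$ be a maximal $2^{-j-1}$-separated subset of $F_j$. Since
$n_j=4^{J-j}n_J$, $\gamma\le4$ and $D$ is nonincreasing, (\ref{E-req}) remains true with $j$ in
place of $J$. Assumptions~\ref{A1} and~\ref{A2}, applied to $\B(j-1)\supset F_j$, therefore give
\[
|N_j|\le e^{n_j}\qquad\mbox{and}\qquad\nu(F_j)\le e^{3n_j}\nu(V).
\]
Moreover, since $n_J\ge1$,
\[
\varepsilon:=\sum_{j=1}^Je^{-n_j}\le e^{-n_J}\sum_{k\ge0}e^{1-4^k}\le1.05\,e^{-n_J}.
\]
If all the $F_j$ are empty, then $Z=0$ and there is nothing to prove. Otherwise, consider the
positive statistic
\[
U=\sum_{j=1}^Je^{6n_j}\sum_{u\in N_j}\,\prod_{i=1}^n\psi_u(X_i).
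\]
If $t\in V$ and $u\in N_j$, then $h(s,t)\le2^{-J-2}\le h(s,u)/4$ and
$nh^2(s,u)/8\ge8n_j$. By Lemma~\ref{L1}(i) and independence,
$\E_t[U]\le\sum_je^{6n_j+n_j-8n_j}=\varepsilon$. Hence $\E_Q[U]\le\varepsilon$.

If $t\in F_j$, maximality provides some $u\in N_j$ with $h(u,t)\le2^{-j-1}\le h(s,u)/2$. Keeping
only the corresponding term of $U$, we get $\E_t[1/U]\le e^{-6n_j}$ from Lemma~\ref{L1}(ii). Now
the density of $Q$ is at most $\nu(V)^{-1}\int_Sf_t(\x)\,d\nu(t)$, so Bayes' formula and Fubini's
theorem yield
\begin{equation}\label{E-bayes}
\E_Q\left[\frac{\post(F_j|\X)}{U}\right]\le\frac1{\nu(V)}\int_{F_j}\E_t[1/U]\,d\nu(t)
\le e^{-3n_j}.
\end{equation}
Hence $\E_Q[Z/U]\le\varepsilon$. By the Cauchy--Schwarz inequality,
\[
\E_Q\left[\sqrt Z\right]\le\sqrt{\E_Q[U]\;\E_Q[Z/U]}\le\varepsilon,
\]
which proves (\ref{E-main}). Markov's inequality gives $Q(\Gamma_J)\le\varepsilon$, and
(\ref{E-conc}) follows from
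$1-\post(\B(j)|\X)=\sum_{l=1}^j\post(F_l|\X)\le e^{-2n_j}Z$.\cqfd

\subsection{Proof of Proposition~\ref{P1}}\label{S-prop}
Write $d=h(\widetilde u,s)$ and $h_t=h(s,t)$. Since $\Delta>8$, we may assume that $d>5r$, so
that $r<1/5$. For $h_t>r$ we have $(\theta-4B'/r^2)h_t^2\ge\theta r^2-4B'=\log(5M)$. Therefore
\[
\int_{\{h_t>r\}}e^{4B'h_t^2/r^2}\,d\pi(t)\le\frac15,\qquad\mbox{and in particular}\quad
\pi(\mathcal B(s,r))\ge\frac45.
\]
By (\ref{E-loss}), $w(y)\le w(2r)$ for $0\le y\le r$, while for $r<y\le1$,
\[
w(y)\le a'e^{4B'y^2/r^2}w(r/2)\le a'e^{4B'y^2/r^2}w(2r).
\]
Put $x=(d-r)/(2r)>2$. Every $t\in\mathcal B(s,r)$ satisfies $h(\widetilde u,t)\ge2rx$, hence
$w(h(\widetilde u,t))\ge x^\delta w(2r)$. Since $\widetilde u$ is a minimizer,
\[
\frac45\,x^\delta w(2r)\le\int w(h(\widetilde u,t))\,d\pi(t)\le\int w(h_t)\,d\pi(t)
\le\left(1+\frac{a'}5\right)w(2r).
\]
Thus $x\le\Delta/4-1$ and $d=(2x+1)r\le\Delta r$.\cqfd

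\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1mm}

BARAUD, Y. (2011). Estimator selection with respect to Hellinger-type risks.
{\it Probab. Theory Related Fields} {\bf 151}, 353--401.

BARAUD, Y. and BIRG\'E, L. (2018). Rho-estimators revisited: general theory and applications.
{\it Ann. Statist.} {\bf 46}, 3767--3804.

BIRG\'E, L. (1984). Sur un th\'eor\`eme de minimax et son application aux tests.
{\it Probab. Math. Statist.} {\bf 3}, 259--282.

BIRG\'E, L. (2013). Robust tests for model selection. In {\it From Probability to Statistics and
Back: High-Dimensional Models and Processes}, IMS Collections {\bf 9}, 47--64.

BIRG\'E, L. (2015). About the non-asymptotic behaviour of Bayes estimators.
{\it J. Statist. Plann. Inference} {\bf 166}, 67--77. Our numbering refers to arXiv:1402.3695,
version dated September 2014.

GHOSAL, S., GHOSH, J.K. and van der VAART, A.W. (2000). Convergence rates of posterior
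distributions. {\it Ann. Statist.} {\bf 28}, 500--531.

GHOSAL, S. and van der VAART, A.W. (2017). {\it Fundamentals of Nonparametric Bayesian
Inference}. Cambridge University Press.

KLEIJN, B.J.K. (2021). Frequentist validity of Bayesian limits. {\it Ann. Statist.} {\bf 49},
182--202. arXiv:1611.08444.

KRUIJER, W. and van der VAART, A.W. (2013). Analyzing posteriors by the information inequality.
In {\it From Probability to Statistics and Back: High-Dimensional Models and Processes},
IMS Collections {\bf 9}, 227--240.

Le CAM, L. (1973). Convergence of estimates under dimensionality restrictions.
{\it Ann. Statist.} {\bf 1}, 38--53.

Le CAM, L. (1982). On the risk of Bayes estimates. In {\it Statistical Decision Theory and
Related Topics III}, Vol.~2, 121--137. Academic Press, New York.

Le CAM, L. (1986). {\it Asymptotic Methods in Statistical Decision Theory}. Springer, New York.

WALKER, S. (2004). New approaches to Bayesian consistency. {\it Ann. Statist.} {\bf 32},
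2028--2043.

WALKER, S.G., LIJOI, A. and PR\"UNSTER, I. (2007). On rates of convergence for posterior
distributions in infinite-dimensional models. {\it Ann. Statist.} {\bf 35}, 738--746.

ZHANG, T. (2006). From $\varepsilon$-entropy to KL-entropy: analysis of minimum information
complexity density estimation. {\it Ann. Statist.} {\bf 34}, 2180--2210.

}
\end{document}
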